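\documentclass{amsart}
\usepackage{amscd,amssymb}
\usepackage[mathcal]{euscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\boxprod}{\mathbin\square}

\begin{document}

\title[Comparing spectra and symmetric spectra]{A short proof of Hovey's
comparison of spectra and symmetric spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
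Hovey proved that the spectra and the symmetric spectra built from a
model category and a cofibrant object $K$ are joined by a zigzag of
Quillen equivalences, provided there is a homotopy of a special kind from
the cyclic permutation of $K^{\otimes 3}$ to the identity.  We give a
short, elementary proof.  The inductive construction of homotopies in the
original argument is replaced by one colimit formula, and no stable model
structure on bispectra is needed.  The proof uses only that the cyclic
permutation is the identity in the homotopy category, and it shows that
the forgetful functor itself is a right Quillen equivalence.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a simpler proof of the comparison theorem
of~\cite{hovey}.  Let $\D$ be a symmetric monoidal model category acting
on a model category $\C$, and let $K$ be a cofibrant object of $\D$.
Under suitable technical hypotheses there are stable model categories
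$\Sp^{\N}(\C)$ of spectra and $\Sp^{\Sigma}(\C)$ of symmetric spectra
with respect to $K$.  Hovey's theorem~\cite[Corollary~9.4]{hovey} joins
them by a zigzag of Quillen equivalences when the cyclic permutation of
$K^{\otimes 3}$ is homotopic to the identity, through a homotopy
parametrized by what he calls a unit interval.  We prove that the
forgetful functor $\Sp^{\Sigma}(\C)\to\Sp^{\N}(\C)$ is a right Quillen
equivalence as soon as the cyclic permutation of some $K^{\otimes r}$,
$r\geq 2$, is the identity in $\ho\D$.  This is
Theorem~\ref{thm-main}, and Hovey's statement is
Corollary~\ref{cor-hovey}.

The difficulty is that a spectrum $X$ has two double suspensions.  Both
have $X_{n}\otimes K\otimes K$ in level $n$, and their structure maps
differ by the cyclic permutation.  One of them is easily seen to be
invertible, but it is the other that must be inverted, so the two have to
be compared \emph{naturally in $X$}.  On a suggestion of Dugger, Hovey
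builds an intermediate spectrum by an induction that carries a homotopy
along.  The interval parametrizing this homotopy grows at each step, and
it must have a multiplication for the induction to continue.

Our observation is that no homotopy needs to enter the induction.  For a
cofibrant object $L$, a map $L\otimes K\to K\otimes L$ prescribes a way
of tensoring spectra with $L$.  By a pushout construction, so does any
cospan $L\otimes K\to P\leftarrow K\otimes L$ whose second leg is a
trivial cofibration.  The construction is a functor of both the spectrum
and the cospan.  Maps that agree in $\ho\D$ are joined by three maps of
cospans, and this is the whole comparison.  It replaces the unit
intervals and Lemmas~9.5--9.7 of~\cite{hovey}.  Since our hypothesis on
$K$ is homotopy invariant, it also removes the appeal to the invariance
theorem~\cite[Theorem~5.5]{hovey} and its transfinite induction.

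To finish we use bispectra, an idea that Hovey credits to Hopkins.  Hovey
puts a stable model structure on bispectra in two ways and identifies the
results.  We look only at bispectra that are $\Omega$-spectra in both
directions.  This condition is visibly symmetric, and the theorem follows
from a diagram of two squares.  Two easy ingredients,
Lemma~\ref{lem-ev} and Proposition~\ref{prop-shift}, are Hovey's
\cite[Theorems~3.8, 5.1, 7.10 and~8.1]{hovey}, as is most of the routine
material in our first two sections.  We include the proofs.  All that we
take from~\cite{hovey} without proof is the existence of the two model
categories named in the statement of the theorem.

There is a good deal of other work on this comparison.  The cyclic
permutation condition appears in Voevodsky's paper~\cite{voevodsky}.  The
forgetful functor was treated for simplicial sets by Hovey, Shipley and
Smith~\cite{hss}, for motivic spaces by Jardine~\cite{jardine-motivic},
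and in an axiomatic setting by Ayoub~\cite[Section~4.3]{ayoub}.  For
presentable $\infty$-categories the comparison is due to
Robalo~\cite{robalo}.  The shortest treatments we know are those of
Annala and Iwasa~\cite[Section~1]{annala-iwasa} and, for the step
involving the cyclic permutation, of Bachmann et
al.~\cite[Section~5]{behksy}; they allow cycles of any length.  We
therefore make no claim of priority for the stronger form of the
statement.  The $\infty$-categorical arguments rest on the theory of
modules over symmetric monoidal $\infty$-categories.  To obtain Hovey's
theorem from them, one must also identify strict symmetric spectra with
coherent ones and deal with model categories that are not combinatorial.
Our Lemma~\ref{lem-cospan} is an elementary substitute for their step of
replacing the homotopies in a map of telescopes.  Its cospans are dual to
the cocycles of Jardine~\cite[Section~1]{jardine-cocycle}, from which we
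borrow the idea of turning a homotopy into a zigzag.

Section~\ref{sec-spectra} recalls the two kinds of spectra, and
Section~\ref{sec-stable} their stable model structures.
Section~\ref{sec-twist} contains the cospan construction, and
Section~\ref{sec-comparison} the comparison.  A reader who knows the
basic theory can start at Section~\ref{sec-twist}.  Our terminology for
model categories is that of~\cite{hovey-model}; in particular,
factorizations are functorial.

\section{Spectra and symmetric spectra}\label{sec-spectra}

Throughout the paper, $\D$ is a cofibrantly generated symmetric monoidal
model category whose generating cofibrations have cofibrant domains, $K$
is a cofibrant object of $\D$, and $\C$ is a cofibrantly generated
$\D$-model category.  We write $S$ for the unit of $\D$ and $t$ for its
symmetry, and we suppress associativity isomorphisms.

\begin{definition}
A \emph{spectrum} $X$ consists of objects $X_{n}$ of $\C$ and maps
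$\sigma\colon X_{n}\otimes K\to X_{n+1}$, for $n\geq 0$.  A
\emph{symmetric spectrum} has in addition actions of $\Sigma_{n}$ on
$X_{n}$ for which the iterates $\sigma^{p}\colon X_{n}\otimes K^{\otimes
p}\to X_{n+p}$ are $\Sigma_{n}\times\Sigma_{p}$-equivariant.  Maps are
sequences of maps preserving all the structure.  We denote the two
categories by $\Sp^{\N}(\C)$ and $\Sp^{\Sigma}(\C)$, and we write
$\Sp^{e}(\C)$, with $e\in\{\N,\Sigma\}$, to treat both at once.
\end{definition}

Limits and colimits are formed levelwise.  The functor $\Ev_{n}\colon
X\mapsto X_{n}$ has a left adjoint $F_{n}$.  The object $(F_{n}A)_{m}$ is
initial for $m<n$.  For $m\geq n$ it is $A\otimes K^{\otimes(m-n)}$ if
$e=\N$, and $\Sigma_{m}\times_{\Sigma_{m-n}}(A\otimes K^{\otimes(m-n)})$
if $e=\Sigma$.  In particular $(F_{0}A)_{m}=A\otimes K^{\otimes m}$ in
both cases, with identity structure maps.

The category $\Sp^{e}(\C)$ is tensored and cotensored over $\D$
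levelwise.  For $A\in\D$, the structure maps of $X\otimes A$ are
\[
X_{n}\otimes A\otimes K\xrightarrow{1\otimes t}X_{n}\otimes K\otimes A
\xrightarrow{\sigma\otimes 1}X_{n+1}\otimes A.
\]
If $\tilde\sigma\colon X_{n}\to X_{n+1}^{K}$ denotes the adjoint of
$\sigma$, the adjoint structure maps of $X^{A}$ are
\begin{equation}\label{eq-cotensor}
X_{n}^{A}\xrightarrow{\tilde\sigma^{A}}(X_{n+1}^{K})^{A}\cong
(X_{n+1}^{A})^{K},
\end{equation}
where the isomorphism is induced by $t$.  The enrichment is the usual
equalizer inside $\prod_{n}\Map(X_{n},Y_{n})$.

\begin{lemma}\label{lem-projective}
There is a cofibrantly generated model structure on $\Sp^{e}(\C)$, the
\emph{projective} one, whose weak equivalences and fibrations are defined
levelwise.  Its cofibrations are level cofibrations.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the generating cofibrations and generating trivial
cofibrations of $\C$, and put $FI=\bigcup_{n}F_{n}I$ and
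$FJ=\bigcup_{n}F_{n}J$.  We apply Kan's transfer
theorem~\cite[Theorem~11.3.2]{hirschhorn} to the functor
$\Sp^{e}(\C)\to\prod_{n}\C$.  It says that these sets generate the
required model structure if they permit the small object argument and
relative $FJ$-cell complexes are level equivalences.  Now $(F_{n}A)_{m}$
is a coproduct of copies of $A\otimes K^{\otimes(m-n)}$, and $-\otimes K$
is left Quillen.  So relative $FI$-cell complexes are level cofibrations,
and relative $FJ$-cell complexes are level trivial cofibrations.  The
domains of $I$ are small relative to all cofibrations, and those of $J$
relative to all trivial
cofibrations~\cite[Proposition~2.1.16]{hovey-model}, so the smallness
conditions follow by adjunction.
\end{proof}

\begin{definition}
An object $X$ of $\Sp^{e}(\C)$ is an \emph{$\Omega$-spectrum} if every
$X_{n}$ is fibrant and every $\tilde\sigma$ is a weak equivalence.  Let
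$\Omega^{e}(\C)$ be the full subcategory of $\Omega$-spectra, with the
level equivalences as its weak equivalences.  We say that $K$ is
\emph{invertible on $\C$} if $-\otimes K\colon\C\to\C$ is a Quillen
equivalence.
\end{definition}

Call a functor between categories with weak equivalences an
\emph{h-equivalence} if it preserves weak equivalences and induces an
equivalence of the localized categories.  Write $\C_{f}$ for the full
subcategory of fibrant objects of $\C$.  A Quillen adjunction is a
Quillen equivalence if and only if its right adjoint is an h-equivalence
on fibrant objects, and in that case the right adjoint reflects weak
equivalences between fibrant objects~\cite[1.2.3, 1.3.13
and~1.3.16]{hovey-model}.

\begin{lemma}\label{lem-ev}
Suppose $K$ is invertible on $\C$.  Then
$\Ev_{0}\colon\Omega^{e}(\C)\to\C_{f}$ is an h-equivalence.
\end{lemma}

\begin{proof}
Let $Q$ be cofibrant replacement in $\C$, let $R$ be fibrant replacement
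in the projective model structure, and put $\Psi=RF_{0}Q$.  This functor
takes weak equivalences to level equivalences.  We have weak equivalences
$j_{n}\colon QA\otimes K^{\otimes n}\to(\Psi A)_{n}$, and
$\tilde\sigma j_{n}$ is adjoint to $j_{n+1}$.  As $K$ is invertible,
$\tilde\sigma j_{n}$ is a weak equivalence, and hence so is
$\tilde\sigma$.  Thus $\Psi$ takes values in $\Omega^{e}(\C)$.

The natural weak equivalences $A\leftarrow QA\to(\Psi A)_{0}$ join the
identity of $\C_{f}$ to $\Ev_{0}\Psi$.  For an $\Omega$-spectrum $X$, the
map $F_{0}QX_{0}\to X$ gives natural maps of $\Omega$-spectra
\[
\Psi(X_{0})\xrightarrow{f}RX\longleftarrow X.
\]
The second is a level equivalence, and $f_{0}$ is a weak equivalence.  If
$f_{n}$ is a weak equivalence, so is $f_{n+1}^{K}$, and therefore so is
$f_{n+1}$.  Hence $f$ is a level equivalence too.
\end{proof}

\section{The stable model structures}\label{sec-stable}

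\begin{definition}\label{defn-stable}
The \emph{stable model structure} on $\Sp^{e}(\C)$ is the left Bousfield
localization of the projective model structure whose fibrant objects are
the $\Omega$-spectra.
\end{definition}

From now on we assume that both stable model structures exist and are
cofibrantly generated, and $\Sp^{e}(\C)$ carries its stable model
structure.

\begin{remark}\label{rem-setting}
For left proper cellular $\C$, these are the model categories compared
in~\cite{hovey}.  They are defined there as the cellular model categories
obtained by localizing at the maps $F_{n+1}(A\otimes K)\to F_{n}A$, where
$A$ runs over cofibrant replacements of the domains and codomains of the
generating cofibrations.  By adjunction, a level fibrant $X$ is local
exactly when each $\tilde\sigma$ induces weak equivalences on homotopy
function complexes out of all these $A$.  In a left proper cofibrantly
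generated model category this condition characterizes the weak
equivalences (see~\cite[Proposition~A.5]{dugger} and its proof).  So the
local objects are the $\Omega$-spectra.
\end{remark}

A left Bousfield localization does not change the cofibrations or the
trivial fibrations, nor the weak equivalences and fibrations between
local objects~\cite[3.2.13, 3.3.3 and~3.3.16]{hirschhorn}.  Also, a right
adjoint between model categories is right Quillen if it preserves trivial
fibrations and fibrations between fibrant
objects~\cite[Corollary~A.2]{dugger}.  These facts give the following
test.
\begin{itemize}
\item[$(*)$] A right Quillen functor for the projective model structures
that preserves $\Omega$-spectra is right Quillen for the stable ones.
\end{itemize}

\begin{proposition}\label{prop-module}
Each $\Sp^{e}(\C)$ is a $\D$-model category.  The forgetful functor
$u\colon\Sp^{\Sigma}(\C)\to\Sp^{\N}(\C)$ has a left adjoint $V$, which is
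a $\D$-Quillen functor and satisfies $VF_{n}\cong F_{n}$.
\end{proposition}

\begin{proof}
For the projective model structure, the cotensor form of the pushout
product axiom holds levelwise.  The unit axiom also holds levelwise,
since cofibrant spectra are level cofibrant.  It remains to show that the
pushout product $f\boxprod g$ is a stable trivial cofibration when $f$ is
one and $g\colon A\to B$ is a cofibration in $\D$.  The class of $g$ for
which this holds is closed under pushouts, transfinite compositions and
retracts.  So we may take $g$ to be a generating cofibration, and then
$A$ and $B$ are cofibrant.  By~\eqref{eq-cotensor} and $(*)$, the
functors $(-)^{A}$ and $(-)^{B}$ are right Quillen, so $f\otimes A$ and
$f\otimes B$ are stable trivial cofibrations.  Since $f\otimes B$ is a
pushout of $f\otimes A$ followed by $f\boxprod g$, the cofibration
$f\boxprod g$ is trivial.

The set of maps $X\to uY$ is the equalizer of two natural maps
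$\prod_{n}\C(X_{n},Y_{n})\rightrightarrows\prod_{n}\C(X_{n}\otimes
K,Y_{n+1})$.  So we can define $VX$ to be the coequalizer of the
corresponding maps of symmetric spectra
$\coprod_{n}F_{n+1}(X_{n}\otimes
K)\rightrightarrows\coprod_{n}F_{n}X_{n}$.  The adjunction is Quillen by
$(*)$.  We have $\Ev_{n}u=\Ev_{n}$, and $u(Y^{A})=(uY)^{A}$ compatibly
with the associativity and unit isomorphisms.  Passing to left adjoints
gives $VF_{n}\cong F_{n}$ and coherent isomorphisms $VX\otimes A\cong
V(X\otimes A)$.
\end{proof}

On $\Sp^{\N}(\C)$ there is a second suspension $G$, which omits the
symmetry.  It is given by $(GX)_{n}=X_{n}\otimes K$, with structure maps
$\sigma\otimes 1$.  Its right adjoint sends $X$ to the spectrum with
levels $X_{n}^{K}$ and adjoint structure maps $\tilde\sigma^{K}$.

\begin{proposition}\label{prop-shift}
The functor $G$ is a Quillen equivalence of $\Sp^{\N}(\C)$, and $K$ is
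invertible on $\Sp^{\Sigma}(\C)$.
\end{proposition}

\begin{proof}
Let $T$ be $G$ in the first case and $-\otimes K$ in the second.  Its
right adjoint $U$ is right Quillen by $(*)$.  Define the shift by
$(sX)_{n}=X_{1+n}$, with the structure maps of $X$; in the symmetric case
$\Sigma_{n}$ acts through the last $n$ letters.  Then $s$ preserves
$\Omega$-spectra and level equivalences, and $sU=Us$.

There is a natural map $\lambda\colon TX\to sX$.  In the first case take
$\lambda_{n}=\sigma$.  In the second, as in~\cite{schwede}, take
$\lambda_{n}=\chi_{n}\sigma$, where $\chi_{n}\in\Sigma_{n+1}$ sends $i$
to $i+1$ for $i\leq n$ and sends $n+1$ to $1$.  This map is equivariant,
because $\chi_{n}(\gamma\times 1)=(1\times\gamma)\chi_{n}$ for
$\gamma\in\Sigma_{n}$.  It respects the structure maps, because
\[
\chi_{n+1}\sigma^{2}(1\otimes t)=\chi_{n+1}\theta\sigma^{2}
=(\chi_{n}\times 1)\sigma^{2}=\sigma(\lambda_{n}\otimes 1),
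\]
where $\theta$ transposes $n+1$ and $n+2$.

In each level, the adjoint $X\to UsX=sUX$ of $\lambda$ is $\tilde\sigma$
followed by an automorphism.  It is therefore a level equivalence when
$X$ is an $\Omega$-spectrum.  So $U$ is an h-equivalence of
$\Omega^{e}(\C)$, with inverse induced by $s$.
\end{proof}

\section{Changing the twist map}\label{sec-twist}

In this section we pass from the invertibility of $G$ to that of
$-\otimes K$ on $\Sp^{\N}(\C)$.  Given an object $L$ of $\D$, a map
$\tau\colon L\otimes K\to K\otimes L$ and a spectrum $X$, let
$X\otimes_{\tau}L$ be the spectrum with levels $X_{n}\otimes L$ and
structure maps $(\sigma\otimes 1)(1\otimes\tau)$.

\begin{lemma}\label{lem-cospan}
Suppose $L$ is cofibrant and $\tau_{0},\tau_{1}\colon L\otimes K\to
K\otimes L$ are equal in $\ho\D$.  Then, for level cofibrant spectra $X$,
there is a natural zigzag of level equivalences between
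$X\otimes_{\tau_{0}}L$ and $X\otimes_{\tau_{1}}L$.
\end{lemma}

\begin{proof}
By a \emph{cospan} $(a,b)$ we mean a diagram
\[
L\otimes K\xrightarrow{a}P\xleftarrow{b}K\otimes L
\]
in $\D$ in which $b$ is a trivial cofibration.  A map of cospans is a map
of the middle objects commuting with both legs.

Given a cospan and a level cofibrant $X$, we define a spectrum $Y=X[a,b]$
and trivial cofibrations $j_{n}\colon X_{n}\otimes L\to Y_{n}$ in $\C$.
Put $Y_{0}=X_{0}\otimes L$ and $j_{0}=1$, and let $Y_{n+1}$ be the
colimit of
\[
Y_{n}\otimes K\xleftarrow{j_{n}\otimes 1}X_{n}\otimes L\otimes K
\xrightarrow{1\otimes a}X_{n}\otimes P
\xleftarrow{1\otimes b}X_{n}\otimes K\otimes L
\xrightarrow{\sigma\otimes 1}X_{n+1}\otimes L.
\]
The map from the left end to the colimit is the structure map of $Y$, and
the map from the right end is $j_{n+1}$.  Thus $j_{n+1}$ is a pushout of
$1\otimes b$ followed by a pushout of $j_{n}\otimes 1$.  Both are trivial
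cofibrations, since $X_{n}$ and $K$ are cofibrant.

By induction on $n$, a map of spectra and a map of cospans induce maps of
these diagrams.  So $X[a,b]$ is a functor of $X$ and of the cospan, and
the $j_{n}$ are natural in both.  By the two out of three property, every
map of cospans induces a level equivalence.  For a cospan of the form
$(\tau,1)$, the $j_{n}$ are inductively isomorphisms, and they identify
$X[\tau,1]$ with $X\otimes_{\tau}L$.

It remains to join $(\tau_{0},1)$ to $(\tau_{1},1)$ by maps of cospans.
Choose a trivial cofibration $b\colon K\otimes L\to P$ with $P$ fibrant.
Since $L\otimes K$ is cofibrant, there are a cylinder object
$(Z,i_{0},i_{1},\pi)$ for $L\otimes K$ and a map $h\colon Z\to P$ with
$hi_{0}=b\tau_{0}$ and $hi_{1}=b\tau_{1}$.  Let $P'$ be the pushout of
$i_{0}$ and $\tau_{0}$.  Let $a'\colon L\otimes K\to P'$ be induced by
$i_{1}$, and let $b'\colon K\otimes L\to P'$ be the pushout of the
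trivial cofibration $i_{0}$.  Then we have maps of cospans
\[
(\tau_{0},1)\xleftarrow{\ \tau_{0}\pi\,\cup\,1\ }(a',b')
\xrightarrow{\ h\,\cup\,b\ }(b\tau_{1},b)\xleftarrow{\ b\ }(\tau_{1},1).
\qedhere
\]
\end{proof}

The \emph{cyclic permutation} of $K^{\otimes r}$ is the symmetry $t\colon
K^{\otimes(r-1)}\otimes K\to K\otimes K^{\otimes(r-1)}$.

\begin{theorem}\label{thm-invertible}
Suppose the cyclic permutation of $K^{\otimes r}$ is the identity in
$\ho\D$ for some $r\geq 2$.  Then $K$ is invertible on $\Sp^{\N}(\C)$.
\end{theorem}

\begin{proof}
Take $L=K^{\otimes(r-1)}$, so that $L\otimes K=K^{\otimes r}=K\otimes L$.
Then $-\otimes_{1}L$ is $G^{r-1}$, and $-\otimes_{t}L$ is the
$(r-1)$-fold iterate of $-\otimes K$.  By Lemma~\ref{lem-cospan}, these
left Quillen functors have isomorphic total left derived functors.  By
Proposition~\ref{prop-shift}, a positive power of the derived functor of
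$-\otimes K$ is therefore an equivalence, and so that functor is itself
an equivalence.
\end{proof}

\section{Comparison of the two stabilizations}\label{sec-comparison}

We keep the standing assumptions of Sections~\ref{sec-spectra}
and~\ref{sec-stable}.  By Proposition~\ref{prop-module}, the results of
Section~\ref{sec-spectra} apply with $\Sp^{e}(\C)$ in place of $\C$.

\begin{proposition}\label{prop-bispectra}
Suppose $K$ is invertible on $\Sp^{\N}(\C)$.  Then $V$ is a Quillen
equivalence.
\end{proposition}

\begin{proof}
An object of $\Sp^{\Sigma}(\Sp^{e}(\C))$ is an array of objects $Y_{m,n}$
of $\C$ with the following structure.  Each $Y_{\bullet,n}$ is a
symmetric spectrum, with structure maps $\alpha$, and each
$Y_{m,\bullet}$ is an object of $\Sp^{e}(\C)$, with structure maps
$\beta$.  The group actions in either direction commute with all the
structure in the other, and
\[
\beta(\alpha\otimes 1)=\alpha(\beta\otimes 1)(1\otimes t)\colon
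Y_{m,n}\otimes K\otimes K\to Y_{m+1,n+1}.
\]
Since $t^{2}=1$, the same data describe an object of
$\Sp^{e}(\Sp^{\Sigma}(\C))$.

A stable equivalence between $\Omega$-spectra is the same as a level
equivalence.  So, in either reading, $Y$ is an $\Omega$-spectrum if and
only if all the $Y_{\bullet,n}$ and all the $Y_{m,\bullet}$ are
$\Omega$-spectra in $\C$.  In either reading, the weak equivalences
between such objects are the entrywise ones.  We thus have a single
category with weak equivalences
\[
\B^{e}=\Omega^{\Sigma}(\Sp^{e}(\C))=\Omega^{e}(\Sp^{\Sigma}(\C)).
\]
Put $\kappa Y=Y_{\bullet,0}$ and $\rho Y=Y_{0,\bullet}$.  Applying $u$ to
each $Y_{m,\bullet}$ gives the middle arrow of a commutative diagram
\[
\begin{CD}
\Omega^{\Sigma}(\C) @<\kappa<< \B^{\Sigma} @>\rho>> \Omega^{\Sigma}(\C)\\
@| @VVV @VVuV\\
\Omega^{\Sigma}(\C) @<<\kappa< \B^{\N} @>>\rho> \Omega^{\N}(\C).
\end{CD}
\]
The object $K$ is invertible on $\Sp^{\Sigma}(\C)$ by
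Proposition~\ref{prop-shift}, and on $\Sp^{\N}(\C)$ by hypothesis.  So
all four horizontal functors are h-equivalences by Lemma~\ref{lem-ev}.
The left square shows that the middle arrow is an h-equivalence, and the
right square then shows that $u$ is one.
\end{proof}

Theorem~\ref{thm-invertible} and Propositions~\ref{prop-module}
and~\ref{prop-bispectra} together give the main result.

\begin{theorem}\label{thm-main}
Suppose the cyclic permutation of $K^{\otimes r}$ is the identity in
$\ho\D$ for some $r\geq 2$.  Then the left adjoint
$V\colon\Sp^{\N}(\C)\to\Sp^{\Sigma}(\C)$ of the forgetful functor is a
$\D$-Quillen equivalence, and $VF_{n}\cong F_{n}$ for all $n$. \qed
\end{theorem}

Finally, we recover the theorem as Hovey states it.  When $S$ is
cofibrant, he calls a cofibrant object $K'$ \emph{symmetric} if there is
a homotopy $(K')^{\otimes 3}\otimes I\to(K')^{\otimes 3}$ between the
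cyclic permutation and the identity.  Here $I$ is a cylinder object for
$S$ with a certain multiplication, which we do not need.

\begin{corollary}[Hovey]\label{cor-hovey}
Let $\D$ be a left proper cellular symmetric monoidal model category with
cofibrant unit, having a set of generating cofibrations with cofibrant
domains, and let $\C$ be a left proper cellular $\D$-model category.
Suppose the cofibrant object $K$ is symmetric, or is weakly equivalent to
a symmetric object.  Then there are $\D$-Quillen equivalences
\[
\Sp^{\Sigma}(\C)\longrightarrow\mathcal{E}\longleftarrow\Sp^{\N}(\C)
\]
for some $\D$-model category $\mathcal{E}$.  Moreover, for cofibrant
$A,B\in\C$ there is a natural bijection
$[\ho\Sp^{\N}(\C)](F_{0}A,F_{0}B)\cong
[\ho\Sp^{\Sigma}(\C)](F_{0}A,F_{0}B)$.
\end{corollary}

\begin{proof}
Our standing assumptions hold, by Remark~\ref{rem-setting}.  If $K'$ is
symmetric, then $(K')^{\otimes 3}\otimes I$ is a cylinder object for
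$(K')^{\otimes 3}$, so the cyclic permutation of $(K')^{\otimes 3}$ is
the identity in $\ho\D$.  This property depends only on the isomorphism
class of $K'$ in the symmetric monoidal category $\ho\D$, so $K$ has it
too.  Apply Theorem~\ref{thm-main}, and take
$\mathcal{E}=\Sp^{\Sigma}(\C)$, with the identity and $V$ as the two
functors.  The bijection is induced by the derived functor of $V$, since
$VF_{0}\cong F_{0}$.
\end{proof}

\begin{remark}
After Theorem~9.3 of~\cite{hovey}, Hovey suggests that it should be
enough for some nontrivial even permutation of some $K^{\otimes n}$ to be
the identity in $\ho\D$.  This case is covered.  Indeed, choose an odd
$r\geq\max(n,5)$.  The kernel of $\Sigma_{r}\to\Aut_{\ho\D}(K^{\otimes
r})$ is a nontrivial normal subgroup, so it contains the alternating
group, and with it the cyclic permutation.

The assumptions on the generating cofibrations of $\D$ were used only for
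the pushout product axiom in Proposition~\ref{prop-module}.  In
particular Theorem~\ref{thm-invertible} holds without them, so it
contains Hovey's Theorem~9.3 as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{annala-iwasa}
T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of
$K$-theory}, arXiv:2204.03434.

\bibitem{ayoub}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des
cycles \'evanescents dans le monde motivique (II)}, Ast\'erisque
\textbf{315} (2007).

\bibitem{behksy}
T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A. Khan, V.~Sosnilo, and
M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and
the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021),
Article~9.

\bibitem{dugger}
D.~Dugger, \emph{Replacing model categories with simplicial ones}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 5003--5027.

\bibitem{hirschhorn}
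P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem{hovey-model}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer.
Math. Soc., 1999.

\bibitem{hovey}
M.~Hovey, \emph{Spectra and symmetric spectra in general model
categories}, J. Pure Appl. Algebra \textbf{165} (2001), 63--127.
Numbered references are to the preprint of April 2000,
arXiv:math/0004051.

\bibitem{hss}
M.~Hovey, B.~Shipley, and J.~Smith, \emph{Symmetric spectra}, J. Amer.
Math. Soc. \textbf{13} (2000), 149--208.

\bibitem{jardine-motivic}
J.~F. Jardine, \emph{Motivic symmetric spectra}, Doc. Math. \textbf{5}
(2000), 445--552.

\bibitem{jardine-cocycle}
J.~F. Jardine, \emph{Cocycle categories}, arXiv:math/0605198.

\bibitem{robalo}
M.~Robalo, \emph{Noncommutative motives I: a universal characterization
of the motivic stable homotopy theory of schemes}, arXiv:1206.3645.

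\bibitem{schwede}
S.~Schwede, \emph{Symmetric spectra}, book project, version 3.0, 2012.

\bibitem{voevodsky}
V.~Voevodsky, \emph{$\mathbb{A}^{1}$-homotopy theory}, Proceedings of the
International Congress of Mathematicians (Berlin, 1998), Doc. Math.,
Extra Vol.~I (1998), 579--604.

\end{thebibliography}

\end{document}
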